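\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\O{\mathcal{O}}
\def\V{\mathcal{V}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\eps{\varepsilon}
\def\dv{\mathsf{d}_v}
\def\Piv{\mathrm{Piv}}
\def\piv{\mathrm{piv}}
\def\Var{\mathrm{Var}}
\def\dist{\mathrm{dist}}
\def\diam{\mathrm{diam}\,}
\def\1{\mathbf{1}}

\begin{document}
\title{Continuum percolation on Gaussian zeroes: sharpness of the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F$ be the zero set of the planar Gaussian analytic function, and place a disk of radius $r$ at each point of $\F$. It was shown in \cite{GKP} that this model has a non-trivial critical radius $r_c$. We prove that the phase transition is sharp. For every $r<r_c$ the diameter of an occupied cluster has an exponential tail, and for every $r>r_c$ so does the diameter of a vacant cluster. In particular, the occupied and the vacant set have the same critical radius. The main step is a quantitative form of tolerance for $\F$, which lets us rearrange the zeroes near a pivotal disk at a controlled cost.
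\end{abstract}

\section{Introduction}
\label{intro}
In \cite{GKP}, Ghosh, Krishnapur and Peres studied continuum percolation on the zeroes of the planar Gaussian analytic function (GAF). They proved that there is a phase transition, and that the infinite cluster is unique. Their Peierls estimates make clusters exponentially small when the radius is very small or very large, but give no such information at intermediate radii. The purpose of this paper is to prove exponential decay at every radius other than the critical one.

We begin with the model and the earlier results. Let $\xi_j$ be independent standard complex Gaussians, and put
\[ f=\sum_{j\ge0}\xi_je_j,\qquad e_j(z)=z^j/\sqrt{j!}. \]
The law of the zero set $\F$ of $f$ is invariant under all isometries of $\C$; see \cite{HKPV}. The \textsl{occupied set} $\O_r$ is the union of the open disks of radius $r$ centred on $\F$, and the \textsl{vacant set} is $\V_r=\C\setminus\O_r$. We write $D(x,\rho)$ for a closed disk, and $D_\rho=D(0,\rho)$.

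\begin{theorem}[\cite{GKP}]
There is $r_c\in(0,\infty)$ such that a.s.\ $\O_r$ has no unbounded component if $r<r_c$, and exactly one if $r>r_c$.
\end{theorem}

Local modifications of $\F$ are constrained, because the zeroes outside a domain determine the number and the sum of the zeroes inside \cite{GP}. Subject to these constraints, the conditional law is described by the following theorem of Ghosh (see \cite{GGT} for extensions).

\begin{theorem}[\cite{G1}]
\label{ghosh}
Let $\mathcal D$ be a bounded open set with Lebesgue-null boundary. Given $\F\setminus\mathcal D$, the zeroes $\zeta_i$ in $\mathcal D$ have a density on the manifold where their sum is fixed. This density lies between two positive multiples of $\prod_{i<j}|\zeta_i-\zeta_j|^2$, the multiples depending on $\F\setminus\mathcal D$.
\end{theorem}

Our main result is the following.

\begin{theorem}
\label{main}
For every $r>0$ with $r\ne r_c$ there are $c,C>0$ such that the following hold for all $R\ge1$.

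\noindent(i) If $r<r_c$, then $\P(\O_r\text{ connects }D_1\text{ to }\partial D_R)\le Ce^{-cR}$, and a.s.\ $\V_r$ has an unbounded component.

\noindent(ii) If $r>r_c$, then $\P(\V_r\text{ connects }D_1\text{ to }\partial D_R)\le Ce^{-cR}$.
\end{theorem}

\begin{corollary}
The critical radius of the vacant set equals $r_c$. So does the infimum of the radii at which the occupied cluster of the origin has infinite expected area.
\end{corollary}

We make no claim about the behaviour at $r=r_c$.

Sharpness is classical for the Poisson process \cite{MR,ATT,DRT}, and is known for a class of Cox processes \cite{HJM}. Those proofs use an underlying Poisson process, whose points can be inserted one at a time. No point can be inserted in $\F$, and no FKG inequality is available. Muirhead, Rivera and Vanneuville \cite{MRV} treated level sets of planar Gaussian fields without FKG, and listed Boolean models on non-Poisson processes among the models whose phase transitions are poorly understood. In their setting the parameter is a shift of the Gaussian field. Here the radius has no such meaning, and the zeroes are neither monotone nor Lipschitz functions of the $\xi_j$.

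We compare changes of $f$ with changes of $r$ by using the idea behind Theorem \ref{ghosh}. One computes a ratio of densities for Gaussian polynomials, controls the distant zeroes through their inverse power sums, and passes to the limit. We need this ratio explicitly (Proposition \ref{change}), since we must use it conditionally on very rare pivotal events. A qualitative relative of that proposition is the equivalence of Palm measures in \cite{G2}.

Several other ideas are borrowed. Local surgery on pivotal events goes back to \cite{AG}, and recursions over the size of a pivotal region appear in \cite{DGRS,S}. We use hypercontractivity as in \cite{KKL,T}, together with the averaging device of \cite{BKS}. Studying the threshold of a crossing, and replacing FKG by a small increase of the parameter, follows \cite{MRV}. The final bootstrap is of the kind used in \cite{MV}.

\section{The General Setup}
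\label{setup}
Fix $0<r_-\le1\le r_+$ and $0<\eta\le r_-/4$. Levels $r$ will lie in $[r_-,r_+]$. Constants $c,C$ may depend on $r_\pm$ and $\eta$, unless they are called absolute.

Tile the plane by closed axis-parallel squares of side $\eta$, called \textsl{pixels}, and let $v$ range over their centres. All estimates will be uniform in the position of the tiling. For an entire function $h$, let $\dv(h)$ be the distance from $v$ to the zeroes of $h$. A pixel is \textsl{black} at level $r$ if $\dv\le r$. A point is black if it lies in a black pixel, and \textsl{white} otherwise. For $h=f$,
\begin{equation}
\label{sandwich}
\O_{r-\eta}\subset\{\text{black points at level }r\}\subset\O_{r+\eta}.
\end{equation}
Let $\mathcal C_r=\bigcup_v\partial D(v,r)$. When $h$ is deformed continuously, a pixel can change colour only if a zero meets its circle.

Let $U$ be a closed parallelogram, and let $w$ be the smaller of the two distances between opposite sides. A \textsl{black crossing} is a black path in $U$ from left to right. A \textsl{white crossing} is a white path in $U$ from top to bottom. By planar duality exactly one of the two exists, and the same holds for $\O_r$ and $\V_r$.

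The least level $T=T(h)$ with a black crossing is a minimum of maxima of finitely many $\dv$. The numbers $\dv(f)$ are a.s.\ distinct, so for every interval $I$,
\begin{equation}
\label{unique}
\sum_v\P(T=\dv\in I)=\P(T\in I).
\end{equation}

\begin{definition}
$\Piv_r(x,\rho)$ is the event that $U$ contains a left-right path which is black outside $D(x,\rho)$, and a top-bottom path which is white outside $D(x,\rho)$. Its probability is denoted by $\piv_r(x,\rho)$.
\end{definition}

If two colourings agree outside $D(x,\rho)$ and have crossings of different colours, then $\Piv_r(x,\rho)$ holds for both.

Write $h^*(z)=|h(z)|e^{-|z|^2/2}$ and $\|h\|^2=\frac1\pi\int(h^*)^2$. The $e_j$ are orthonormal for this norm. The map $h(z)\mapsto h(z+x)e^{-z\bar x-|x|^2/2}$ translates $h^*$ and preserves the law of $f$.

\begin{proposition}
\label{basic}
Let $h$ be entire and $R\ge1$.
\begin{itemize}
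\item[(i)] $h^*(y)^2\le C\int_{D(y,1)}(h^*)^2$, and $|\nabla h^*(y)|\le C\sup_{D(y,1)}h^*$ for a.e.\ $y$.
\item[(ii)] $h$ has at most $CR^2+C\log\big(\sup_{D(y,2R)}h^*/h^*(y)\big)$ zeroes in $D(y,R)$.
\item[(iii)] If $h(a)=0$, then $(h/(z-a))^*(y)\le C\sup_{D(y,2)}h^*$.
\end{itemize}
Now let $h$ be a centred complex Gaussian entire function. The constants $c$ below are absolute.
\begin{itemize}
\item[(iv)] If $\E(h^*)^2\le\sigma^2$ on $D(y,2)$, then $\P(\sup_{D(y,1)}h^*>t\sigma)\le2e^{-ct^2}$.
\item[(v)] Suppose $\E(h^*)^2\le1$ everywhere and $\E(h^*)^2\ge\frac12$ on $D(y,R+1)$. Then for $d\ge1$,
\[ \P\big(h^*\le e^{-d^2/100}\text{ somewhere on }\mathcal C_r\cap D(y,R)\big)\le CR^2e^{-cd^2}. \]
\end{itemize}
\end{proposition}

\begin{proof}
After a translation, (i)--(iii) follow from the mean value property and Cauchy's estimate, Jensen's formula, and the maximum principle. By (i) and Jensen's inequality, $\E\exp(c\sup_{D(y,1)}(h^*)^2/\sigma^2)\le2$, which gives (iv).

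For (v), put $\delta=e^{-d^2/100}$ and take a $\delta$-net of $\mathcal C_r\cap D(y,R)$ with at most $CR^2/\delta$ points. Except with probability $CR^2e^{-cd^2}$, we have $h^*\le d$ on $D(y,R+2)$. The event in (v) then forces $h^*\le Cd\delta$ at a point of the net. At each point this has probability at most $Cd^2\delta^2$.
\end{proof}

\section{Pivotal disks and sharp thresholds}
\label{thresholds}
In this section we state the two results on which Theorem \ref{main} rests. The first plays the role of Russo's formula. For an interval $I\subset[r_-,r_+]$, set
\[ \mu(x)=\sum_ve^{-|v-x|}\,\P(T=\dv\in I)+e^{-w-\dist(x,U)}. \]
By (\ref{unique}),
\begin{equation}
\label{mass}
\int\mu(x)\,dx\le C\,\P(T\in I)+C(1+\diam U)^2e^{-w}.
\end{equation}

\begin{theorem}
\label{pivotal}
There is $C$, independent of $U$ and $I$, such that for all $x\in\C$ and $\rho\ge1$,
\[ \int_I\piv_r(x,\rho)\,dr\le e^{C\rho}\mu(x). \]
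\end{theorem}

For non-parallel unit vectors $u,u'$, let
\[ U(a,b)=\{z:|\langle z,u\rangle|\le a,\ |\langle z,u'\rangle|\le b\}. \]
A set \textsl{crosses} $U(a,b)$ if it contains a path in $U(a,b)$ joining the sides $\langle z,u\rangle=\pm a$.

\begin{theorem}
\label{threshold}
Fix $0<\eps<r$ and $A>0$, and let $N$ be large. Suppose that $a,b\in[N/20,N]$, and that the lines spanned by $u$ and $u'$ make an angle of at least $1/N$. If $\O_r$ crosses $U(a,b)$ with probability at least $\log^{-A}N$, then $\O_{r+\eps}$ crosses $U(a-N^{2/3},b+N^{2/3})$ with probability at least $1-\log^{-A}N$. The same holds with $\V_r,\V_{r-\eps}$ in place of $\O_r,\O_{r+\eps}$.
\end{theorem}

Theorem \ref{pivotal} is proved in Section \ref{surgery}, and Theorem \ref{threshold} is deduced from it in Section \ref{thresholdproof}.

\section{Reduction from exponential decay to a sharp threshold}
\label{reduction}
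Here we prove Theorem \ref{main}, assuming Theorem \ref{threshold}. We first produce crossings of long rectangles. The argument exploits a path whose width depends on the direction. It is reminiscent of the fact that a convex body other than a disk crosses some congruent copy of itself \cite{FT}.

\begin{proposition}
\label{dichotomy}
Fix $0<\eps<r$ and $\delta>0$. For all large $S$, one of the sets $\O_{r+\eps}$, $\V_{r-\eps}$ crosses a $3S\times S$ rectangle lengthwise with probability at least $1-\delta$.
\end{proposition}

\begin{proof}
Define $N$ by $S=N\log^2N$, put $\kappa=N/(20\log N)$, and take $\eta\le\eps/4$. The square of side $N$ centred at $0$ has a crossing of one of the two colours with probability at least $\frac12$. Suppose this colour is black; the other case is identical.

Joining the centres of a chain of distinct pixels, we get a polygonal path in $\O_{r+\eps/2}\cap D_N$. It has diameter at least $N/2$, and at most $N^3$ edges, each of length at most $1$. Split it at a middle vertex, keep the half with the larger diameter, and repeat. After at most $3\log_2N+1$ steps one edge remains. So at some step we split a path $\gamma=\gamma_1\cup\gamma_2$ with
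\[ \diam\gamma\ge N/4,\qquad \max_i\diam\gamma_i\le\diam\gamma-\kappa. \]

Let $\phi$ be the difference of the support functions of $\gamma_1$ and $\gamma_2$. By continuity there is a unit vector $u'$ with $\phi(u')=\phi(-u')$. The same half of $\gamma$ is then extremal in both directions $\pm u'$. Hence the width of $\gamma$ in direction $u'$ is at most $\diam\gamma-\kappa$. In some other direction $u$ its width equals $\diam\gamma$.

Round the two directions to a grid of mesh about $\kappa/(100N)$, and the positions and widths of the two strips to multiples of $\kappa/100$. We find that $\gamma$ crosses a translate of some $U(a,a-\kappa/4)$ with $N/10\le a\le N$, taken from a deterministic list of $O(\log^5N)$ parallelograms. The rounded directions are not parallel, since $\gamma$ has different widths in them. So their angle is at least $c/\log N$.

One parallelogram in the list is crossed with probability at least $\log^{-6}N$. By Theorem \ref{threshold} and translation invariance, there is $U=U(a',b')$ with $a'-b'\ge\kappa/5$ and $\diam U\le CN\log N$, which $\O_{r+\eps}$ crosses with probability at least $1-\log^{-6}N$.

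Let $U'$ be the image of $U$ under the reflection that exchanges $u$ and $u'$. It is crossed with the same probability. If $|y|\le a'-b'$, then a crossing of $U$ and a crossing of $U'+y$ traverse
\[ \{z:|\langle z,u'\rangle|\le b',\ |\langle z-y,u\rangle|\le b'\} \]
in transverse directions, so they meet.

Now let $y$ run over the multiples of $\kappa/10$ in $[-2S,2S]$. There are $O(\log^3N)$ of them, so with probability $1-o(1)$ all the $U+y$ and $U'+y$ are crossed. The union of these crossings is connected and stays within $o(S)$ of the real axis. It contains the required path.
\end{proof}

We shall use the almost independence theorem of Nazarov and Sodin \cite[Section 3]{NS}. There is an absolute constant $A_0$ with the following property. Let $K_1,K_2$ be compact sets with disjoint $A_0\rho$-neighbourhoods, where $\rho^2\ge\log(3+\diam K_i)$. Then $f$ can be coupled with two independent copies $f_1,f_2$ of itself so that
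\[ \P\big(\max_{K_i}(f-f_i)^*\ge e^{-\rho^2}\big)\le C\exp(-e^{\rho^2}). \]

\begin{proposition}
\label{criterion}
Let $\alpha(n)$ be the supremum, over all axis-parallel rectangles with sides $n$ and $3n$, of the probability that a white path in the rectangle joins its long sides at level $r$. Suppose $\alpha(n)\le2^{-11}$ for some $n$ larger than a constant. Then a white path joins $D_1$ to $\partial D_R$ with probability at most $C'e^{-c'R}$, for some $c',C'>0$. Moreover, a.s.\ the black set has an unbounded component. The same holds with the colours exchanged.
\end{proposition}

\begin{proof}
Put $n'=2n+n^{3/4}$. A short crossing of an $n'\times3n'$ rectangle contains short crossings of two fixed $n\times9n$ rectangles at distance $n^{3/4}$. Each of these forces a short crossing of one of seven $n\times3n$ rectangles, or a transverse crossing of one of nine squares of side $n$. So each has probability at most $16\alpha(n)$.

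Apply the theorem above, with $\rho=n^{2/3}$, to the $(r_++1)$-neighbourhoods of the two rectangles. By Proposition \ref{basic}(v) and Rouch\'e's theorem, $f$ and $f_i$ give the $i$-th rectangle the same colours for $i=1,2$, except with probability $e^{-n}$. Hence
\[ \alpha(n')\le(16\alpha(n))^2+e^{-n}. \]

Define $n_0=n$ and $n_{j+1}=n_j'$. Then $2^jn\le n_j\le C2^jn$, and by induction $\alpha(n_j)\le2^{-9}e^{-2^j}$. A path from $D_1$ to $\partial D_{3n_j}$ crosses one of four rectangles with sides $n_j,3n_j$ in the short direction. This proves the exponential bound.

Finally, take the rectangles $[0,3n_j]\times[0,n_j]$ for even $j$, and $[0,n_j]\times[0,3n_j]$ for odd $j$. By Borel--Cantelli, all but finitely many are crossed lengthwise in black. Consecutive crossings meet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\eps<r'$. Apply Proposition \ref{dichotomy} at $r'$ with $\eps/2$, and then (\ref{sandwich}) and Proposition \ref{criterion} with $\eta\le\eps/4$. We obtain one of two alternatives:
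\begin{itemize}
\item[(a)] a.s.\ $\O_{r'+\eps}$ has an unbounded component, and connection probabilities in $\V_{r'+\eps}$ decay exponentially;
\item[(b)] a.s.\ $\V_{r'-\eps}$ has an unbounded component, and connection probabilities in $\O_{r'-\eps}$ decay exponentially.
\end{itemize}
If $r<r_c$, take $r'=r+\eps$ with $r+2\eps<r_c$. Then (a) is impossible, and (b) gives (i). If $r>r_c$, take $r'=r-\eps$ with $r-2\eps>r_c$. Then (b) is impossible, and (a) gives (ii).
\end{proof}

\section{Estimates for finite approximations of the GAF}
\label{estimates}
\subsection{Blocks of coefficients}
As a function of $|z|$, $\log e_j^*$ is maximal at $\sqrt j$ and has second derivative $-1-j/|z|^2$. By Stirling's formula,
\begin{equation}
\label{monomial}
c\,e^{-3(|z|-\sqrt j)^2}\le(1+j)^{1/4}e_j^*(z)\le Ce^{-(|z|-\sqrt j)^2/2},
\end{equation}
where the lower bound is for $|z|\ge\sqrt j/2$.

For integers $0\le a<b$, put $f_{a,b}=\sum_{a^2\le j<b^2}\xi_je_j$. We call a polynomial $g$ in the span of these $e_j$ \textsl{$t$-tame} if
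\[ g^*(z)\le t\exp\big(-\dist(|z|,[a,b])^2/4\big)\quad\text{for all }z. \]
By (\ref{monomial}), $\E f_{a,b}^*(z)^2\le C\exp(-\dist(|z|,[a,b])^2)$. Summing Proposition \ref{basic}(iv) over a cover by unit disks gives, with absolute constants,
\begin{equation}
\label{tame}
\P(f_{a,b}\text{ is not $t$-tame})\le Cb^2e^{-ct^2}\qquad(t\ge1).
\end{equation}

Let $n\ge0$ and $\ell\ge\max(\ell_0,K\sqrt{\log(n+2)})$ be integers. Here $K$ is a large absolute constant and $\ell_0$ is a large constant. The letters $d,d'$ will range over $\{\ell,2\ell,4\ell,\dots\}$.

\begin{definition}
The \textsl{defect} $B_d$ is the event that some $f_{a,b}$ with $b\le n+4d$ is not $d$-tame, or that $f^*_{0,n+4d}\le e^{-d^2/100}$ somewhere on $\mathcal C_r\cap D_{n+2d}$.
\end{definition}

This event depends only on the $\xi_j$ with $j<(n+4d)^2$. By (\ref{tame}) and Proposition \ref{basic}(v), there is an absolute constant $c_0\in(0,\frac12)$ with
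\[ \P(B_d)\le e^{-c_0d^2}. \]
In particular, a.s.\ only finitely many defects occur.

\begin{proposition}
\label{stable}
Suppose that no $B_{d'}$ with $d'\ge d$ occurs. Then:

\noindent(i) $(f-f_{0,n+4d})^*\le e^{-d^2/2}$ on $D_{n+9d/4}$.

\noindent(ii) Let $h$ be entire, with $h^*(z)<\frac12\exp(-\max(d,|z|-n)^2/100)$ for $|z|\ge\rho$. Then $f+h$ has no zeroes on $\mathcal C_r\setminus D_\rho$, and it gives the same colours as $f$ outside $D_{\rho+r_++1}$. If the bound on $h^*$ holds everywhere, then all colours agree.
\end{proposition}

\begin{proof}
We have $f-f_{0,n+4d}=\sum_{d'\ge2d}f_{n+2d',n+4d'}$, and each term is $d'$-tame. This gives (i). Applying (i) for every $d'\ge d$, we get $f^*\ge\frac12e^{-d'^2/100}$ on $\mathcal C_r\cap D_{n+2d'}$. Thus $h^*<f^*$ on $\mathcal C_r\setminus D_\rho$, and Rouch\'e's theorem gives (ii).
\end{proof}

The next proposition separates a rare local event from pivotality.

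\begin{proposition}
\label{decouple}
Let $E$ be an event determined by the $\xi_j$ with $j<(n+4d)^2$, and possibly by variables independent of $f$. Then
\[ \P\Big(E\cap\Piv_r(0,n+9d)\cap\bigcap_{d'>d}B_{d'}^c\Big)\le2\,\P(E)\,\piv_r(0,n+9d). \]
\end{proposition}

\begin{proof}
Let $g$ be an independent copy of $f_{0,n+4d}$, and put $\tilde f=f-f_{0,n+4d}+g$. Then $\tilde f$ has the law of $f$ and is independent of $E$. With probability at least $\frac12$, $g$ is $2d$-tame.

Suppose this happens along with the event on the left. For $|z|\ge n+8d$ we then have $(\tilde f-f)^*(z)\le4d\,e^{-(|z|-n)^2/16}$. By Proposition \ref{stable}(ii), applied with $2d$, the functions $f$ and $\tilde f$ give the same colours outside $D_{n+9d}$. So $\Piv_r(0,n+9d)$ holds for $\tilde f$.
\end{proof}

\subsection{Moving finitely many zeroes}
Let $p$ be a monic polynomial of degree $m\ge5$ dividing $h$, and let $q$ be a polynomial of degree at most $m-5$. Put $u=q/p$, so that $u=O(|z|^{-5})$ at infinity. Passing from $h$ to $h(1+u)$ replaces the roots of $p$ by those of $p+q$. It preserves their first four power sums and fixes every other zero. Define
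\[ J(h,p,q)=\prod_{\omega:\,(h/p)(\omega)=0}|1+u(\omega)|^2\cdot\exp\Big(-\frac1\pi\int\big(|1+u|^2-1\big)(h^*)^2\Big). \]

\begin{proposition}
\label{change}
Fix $m$ and $q$ as above. For every measurable $\Phi\ge0$,
\[ \E\sum_pJ(f,p,q)\,\Phi\big(f(1+q/p),\,p+q\big)\le\E\sum_p\Phi(f,p), \]
where $p$ runs over the monic divisors of $f$ of degree $m$.
\end{proposition}

\begin{proof}
First replace $f$ by its Taylor polynomial $f^{(k)}$ of degree $k>m$, whose density is proportional to $e^{-\|\cdot\|^2}$. Consider the map $(p,g)\mapsto pg$, where $\deg g\le k-m$. Its complex Jacobian is the resultant $\mathrm{Res}(p,g)$. Therefore
\[ \E\sum_p\Phi(f^{(k)},p)=\text{const}\iint\Phi(pg,p)\,|\mathrm{Res}(p,g)|^2e^{-\|pg\|^2}\,dp\,dg, \]
with Lebesgue measure on the coefficients. Substitute $p+q$ for $p$. The ratio of the two resultants is $\prod_{g(\omega)=0}(1+u(\omega))$. So the assertion holds for $f^{(k)}$, with equality.

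To pass to the limit, let $\Phi$ be bounded and continuous, and let it vanish unless $p$ lies in a bounded set. A.s.\ $f^{(k)}\to f$ locally uniformly, and the zeroes of $f$ are simple. By Jensen's formula, the number of zeroes of $f^{(k)}$ in a fixed disk has moments bounded uniformly in $k$. Hence the right hand sides converge.

By the Edelman--Kostlan formula \cite{HKPV}, $f^{(k)}$ has on average at most $R^2$ zeroes in $D_R$. Also $\E((f^{(k)})^*)^2\le1$. Thus, uniformly in $k$,
\[ \E\sum_{f^{(k)}(\omega)=0,\ |\omega|>R}|\omega|^{-5}+\E\int_{|z|>R}|z|^{-5}((f^{(k)})^*)^2\le CR^{-3}, \]
and the same holds for $f$. It follows that the weights $J$ converge in probability. Fatou's lemma along a subsequence gives the inequality for such $\Phi$. Both sides are integrals of $\Phi$ against Borel measures, so outer regularity gives the general case.
\end{proof}

\section{Surgery procedure for GAF zeroes}
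\label{surgery}
In this section we prove Theorem \ref{pivotal}.

\subsection{Overview of the surgery}
Suppose that $D_n$ is pivotal and that no defect occurs. We first resample $f_{0,n}$ so as to make a circle just inside $\partial D_n$ black, or white. This costs $e^{-Cn}$, and changes no colour beyond a thin annulus. We then join the circle to the two arms across this annulus, by moving fewer than $\log n$ zeroes. The result has a crossing of the colour we chose.

Since either colour can be reached, $T$ passes through $r$ during one of these deformations. At that moment $T=\dv$ for a pixel near $D_n$, which is the event counted by $\mu$.

If a defect occurs, we pass to a larger disk. Enlarging the radius by $9d$ multiplies the cost by $e^{Cd}$, while the defect has probability at most $e^{-c_0d^2}$. So the recursion closes.

\subsection{Notations and Choice of Parameters}
\label{parameters}
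Until further notice we assume that $0\in U$, and that $n$ is an integer with $n_0\le n<w/4$, where $n_0$ is a large constant. Put
\begin{gather*}
\ell=\lceil K\sqrt{\log(n+2)}\rceil,\qquad s=(\log n)^{0.3},\qquad L=(\log n)^2,\qquad\beta=e^{-(\log n)^3},\\
\rho_1=n-s,\qquad\rho_2=n-L,\qquad\Psi(h)=\sum_{v\in D_{3n}}\1\{T(h)=\dv(h)\in I\}.
\end{gather*}
Note that $\E\Psi(f)\le e^{3n}\mu(0)$.

Let $B'$ be the event that $\sup_{D(y,s)}f^*_{0,n+4\ell}\le2e^{-s^2}$ for some $y\in D_{n+2\ell}$. If $\sup_{D_{s/2}}f^*\le3e^{-s^2}$, then Cauchy's estimate and (\ref{monomial}) give $|\xi_j|\le Cse^{-s^2}$ for all $j<s^2/4$. This has probability at most $e^{-s^4/4}$, and $s^4/\ell^2\to\infty$. Using translation invariance, a net of centres, and Proposition \ref{stable}(i), we get
\[ \P(B')\le\sum_d\P(B_d)+Cn^2e^{-s^4/4}\le3e^{-c_0\ell^2}. \]

\begin{definition}
$\G_r$ is the event that $\Piv_r(0,n)$ occurs, and that neither $B'$ nor any $B_d$ occurs.
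\end{definition}

\begin{definition}
Let $M=\lceil100\rho/r_-\rceil$. A function has a \textsl{ring} at radius $\rho$ if it has exactly one zero in each of the disks $D(\rho e^{2\pi ik/M},\rho/M)$, $1\le k\le M$.
\end{definition}

For $8\le m\le\log n$, let $\mathcal Q_m$ be the set of polynomials of degree at most $m-5$ whose coefficient vector has Euclidean norm at most $1/\beta$. We give it the uniform probability measure.

\begin{definition}
Let $p$ be a monic divisor of $h$ of degree $m$, and let $q\in\mathcal Q_m$. The triple $(h,p,q)$ is \textsl{admissible} if the following hold for all $\tau\in[0,1]$.
\begin{itemize}
\item[(A1)] $h$ has at most $n^3$ zeroes in $D_{2n}$, and the roots of $p+\tau q$ lie in $D_{2n}$.
\item[(A2)] For $\tau>0$, these roots move with speed at most $e^n\tau^{1/m-1}$.
\item[(A3)] $J(h,p,\tau q)\ge e^{-n}$.
\end{itemize}
Let $\mathcal E_r$ be the set of $h$ with the following property. For some $m$ and $p$, and for all $q$ in a subset of $\mathcal Q_m$ of measure at least $e^{-n}$, the triple $(h,p,q)$ is admissible, and $h$ and $h(1+q/p)$ have crossings of different colours at level $r$.
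\end{definition}

\subsection{Proof of Theorem \ref{pivotal}}
The next two propositions describe the two stages of the surgery. Their proofs are postponed to Section \ref{deferred}.

\begin{proposition}
\label{circles}
There are deterministic sets $\K^\bullet,\K^\circ$ of $C\ell$-tame polynomials of degree less than $n^2$, each of probability at least $e^{-Cn}$ under the law of $f_{0,n}$, with the following property. On $\G_r$, for $g\in\K^\bullet\cup\K^\circ$, the function $h=f-f_{0,n}+g$ satisfies:
\begin{itemize}
\item[(i)] $h^*(z)\le C(\ell+(|z|-n)_+)$ for all $z$. Every point of $\partial D_{\rho_1}$ is within distance $1$ of a point where $h^*\ge1$.
\item[(ii)] $h$ has a ring at radius $\rho_2$. If $g\in\K^\bullet$, it also has a ring at radius $\rho_1$. If $g\in\K^\circ$, it has no zeroes within $r_++1$ of $\partial D_{\rho_1}$.
\item[(iii)] If $\rho_1\le|z|\le n+2\ell$, then $h$ has at most $Cs^2$ zeroes in $D(z,s)$.
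\end{itemize}
\end{proposition}

\begin{proposition}
\label{joints}
Let $h$ be as in Proposition \ref{circles}, with simple zeroes. If $g\in\K^\bullet$, then $h$ has a black crossing at level $r$ or $h\in\mathcal E_r$. If $g\in\K^\circ$, then $h$ has a white crossing at level $r$ or $h\in\mathcal E_r$.
\end{proposition}

We shall use the following observation twice. Let $h_\tau$ be a continuous path of entire functions, and let $D\subset D_{3n}$ be a disk. Suppose the zeroes within $r_++1$ of $D$ move with speed at most $\sigma(\tau)$. Consider the levels $r\in I$ for which the two ends of the path have crossings of different colours, while $\dv(h_\tau)\ne r$ for all $\tau$ and all $v\notin D$. The Lebesgue measure of this set of levels is at most
\begin{equation}
\label{sweep}
\int\sigma(\tau)\Psi(h_\tau)\,d\tau.
\end{equation}
Indeed, each such level equals $T(h_\tau)=\dv(h_\tau)$ for some $\tau$ and some $v\in D$. For fixed $v$, the image of $\{\tau:T=\dv\in I\}$ under $\tau\mapsto\dv(h_\tau)$ has measure at most the integral of $\sigma$ over that set.

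\begin{proposition}
\label{movecost}
$\int_I\P(f\in\mathcal E_r)\,dr\le e^{4n}\,\E\Psi(f)$.
\end{proposition}

\begin{proof}
For an admissible triple, apply (\ref{sweep}) to $h_\tau=h(1+\tau q/p)$ with $D=D_{3n}$. For $v\notin D$, $\min(\dv,r_++1)$ does not depend on $\tau$. So the condition on these $v$ excludes only countably many levels. Hence $\int_I\1\{f\in\mathcal E_r\}\,dr$ is at most
\[ e^{2n}\sum_m\int_{\mathcal Q_m}dq\int_0^1\tau^{1/m-1}\sum_p\1\{(f,p,q)\text{ admissible}\}\,\Psi\big(f(1+\tau q/p)\big)\,d\tau. \]

Let $\Phi(h,p)=\Psi(h)$ if the roots of $p$ lie in $D_{2n}$ and $h$ has at most $n^3$ zeroes there, and let $\Phi=0$ otherwise. By (A1), (A3) and Proposition \ref{change}, the sum over $p$ has expectation at most
\[ e^n\,\E\sum_p\Phi(f,p)\le e^nn^{3m}\,\E\Psi(f). \]
Since $m\le\log n$, the result follows.
\end{proof}

\begin{proposition}
\label{goodcost}
$\int_I\P(\G_r)\,dr\le e^{Cn}\mu(0)$.
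\end{proposition}

\begin{proof}
Let $g,g'$ be independent copies of $f_{0,n}$, independent of $f$. Put
\[ h_\theta=f-f_{0,n}+g\cos\theta+g'\sin\theta,\qquad0\le\theta\le\pi/2. \]
Each $h_\theta$ has the law of $f$. The event $H=\{g\in\K^\bullet,\ g'\in\K^\circ\}$ has probability at least $e^{-C_1n}$, for some constant $C_1$. Put $\delta=e^{-2C_1n}$. Let $W$ be the event that $(h_\theta')^*\ge\delta$ at every zero of $h_\theta$ in $D_{n+3\ell}$, for all $\theta$.

We claim that on $\G_r$,
\begin{equation}
\label{nondeg}
\P(H\setminus W\mid f)\le n^C\delta.
\end{equation}
Given $z\in D_{n+3\ell}$, let $j=\min(\lfloor|z|^2\rfloor,n^2-2)$. The Wronskian of $e_j$ and $e_{j+1}$ is $e_j^2/\sqrt{j+1}$, and $e_j^*(z)\ge n^{-C}$ by (\ref{monomial}). So, given $f$, the vector $e^{-|z|^2/2}(h_\theta(z),h_\theta'(z))\in\C^2$ has density at most $n^C$.

On $\G_r\cap H$, this vector is $n^C$-Lipschitz in $(\theta,z)$. If $W$ fails, its norm is at most $n^C\delta$ at one of the $Cn^2\delta^{-3}$ points of a $\delta$-net. At each point this has probability at most $n^C\delta^4$. This proves (\ref{nondeg}), and therefore
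\[ \P(\G_r\cap H\cap W)\ge\tfrac12e^{-C_1n}\,\P(\G_r). \]

On this event, Proposition \ref{joints} shows that $h_0\in\mathcal E_r$, or $h_{\pi/2}\in\mathcal E_r$, or $h_0$ and $h_{\pi/2}$ have crossings of different colours. The first two cases are bounded by Proposition \ref{movecost}.

For the third case, note that $h_\theta-f$ is $C\ell$-tame. Proposition \ref{stable}(ii), with $\rho=n+\ell$, shows that $\dv(h_\theta)\ne r$ for $v\notin D_{n+2\ell}$. On $H\cap W$, an event which does not depend on $r$, the zeroes in $D_{n+3\ell}$ move with speed at most $C\ell/\delta$. By (\ref{sweep}), the probability of the third case has integral over $I$ at most $C\ell\delta^{-1}\E\Psi(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pivotal}]
First let $x\in U$. By translation we may take $x=0$. Put $\Theta(n)=\int_I\piv_r(0,n)\,dr$.

If $\Piv_r(0,n)$ occurs but $\G_r$ does not, consider the largest $d$ for which $B_d$ occurs, counting $B'$ as part of $B_\ell$. Propositions \ref{decouple} and \ref{goodcost} give a constant $C_2$ such that
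\[ \Theta(n)\le e^{C_2n}\mu(0)+8\sum_de^{-c_0d^2}\Theta(n+9d) \]
for $n_0\le n<w/4$. For $n\ge w/4$ this is trivial if $C_2$ is large, because $\mu(0)\ge e^{-w}$.

Now enlarge $n_0$, keeping $C_2$ fixed, so that $8\sum_de^{-c_0d^2+9C_2d}\le\frac12$ for all $n\ge n_0$. The finite number $\sup_{n\ge n_0}e^{-C_2n}\Theta(n)$ is at most $\mu(0)$ plus half of itself. Hence $\Theta(n)\le2e^{C_2n}\mu(0)$ for $n\ge n_0$. The theorem for $x\in U$ follows by monotonicity in $\rho$.

Next let $x\notin U$. If $\dist(x,U)>\rho$, then $\piv_r(x,\rho)=0$ by duality. Otherwise, let $x'$ be the point of $U$ nearest to $x$. Then $\piv_r(x,\rho)\le\piv_r(x',2\rho)$ and $\mu(x')\le e^\rho\mu(x)$.
\end{proof}

\subsection{Proofs of the postponed propositions}
\label{deferred}
\subsubsection{Proof of Proposition \ref{circles}}
For $\rho\in\{\rho_1,\rho_2\}$, with $M$ as in the definition of a ring, put
\[ \phi_\rho=\sqrt\rho\,e_{\lfloor\rho^2\rfloor},\qquad\psi_\rho=\phi_\rho\cdot\big(1-(z/\rho)^M\big). \]
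Since $M=O(\rho)$, $\phi_\rho\cdot(z/\rho)^M$ is a bounded multiple of $\sqrt\rho\,e_{\lfloor\rho^2\rfloor+M}$. So both polynomials have degree less than $n^2$ and squared norm at most $Cn$. By (\ref{monomial}), $\phi_\rho^*$ and $\psi_\rho^*$ are at most $Ce^{-(|z|-\rho)^2/3}$, and $\phi_\rho^*\ge c$ on the annulus
\[ \mathcal A_\rho=\{z:||z|-\rho|\le r_++1\}. \]
On the boundary circles of the $M$ small disks we have $(z/\rho)^M=e^\zeta+o(1)$ with $|\zeta|=1$. Hence $\psi_\rho^*\ge c$ on those circles.

Let $\K$ be the set of $\ell$-tame polynomials $g$ of degree less than $n^2$ with $g^*\le C_0$ on $\mathcal A_{\rho_1}\cup\mathcal A_{\rho_2}$. Cover the two annuli by $O(n)$ unit disks. If $C_0$ is large, then $\K$ contains an intersection of $O(n)$ symmetric convex sets, each of probability at least $\frac12$. The Gaussian correlation inequality \cite{R} says that such sets are positively correlated. So $\P(f_{0,n}\in\K)\ge e^{-Cn}$.

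For a large constant $\Lambda$, define
\[ \K^\bullet=\Lambda(\psi_{\rho_1}+\psi_{\rho_2})+\K,\qquad\K^\circ=\Lambda(\phi_{\rho_1}+\psi_{\rho_2})+\K. \]
Shifting a symmetric set by $g_0$ multiplies its Gaussian measure by at least $e^{-\|g_0\|^2}$. So both sets have probability at least $e^{-Cn}$, and their elements are $C\ell$-tame.

On $\G_r$, write $f-f_{0,n}=f_{n,n+4\ell}+\sum_{d\ge2\ell}f_{n+2d,n+4d}$. Tameness of these blocks gives the upper bound in (i). It also gives $(f-f_{0,n})^*\le C\ell e^{-s^2/5}\le1$ on the two annuli.

Thus on each $\mathcal A_\rho$, the difference between $h$ and the corresponding term $\Lambda\phi_\rho$ or $\Lambda\psi_\rho$ satisfies $(\cdot)^*\le C_0+2$. Choose $\Lambda$ with $c\Lambda\ge C_0+3$. The rest of (i) follows, and Rouch\'e's theorem gives (ii).

For (iii), let $n+4s\le|y|\le n+2\ell$. Since $B'$ fails, Proposition \ref{stable}(i) gives $\sup_{D(y,s)}f^*\ge e^{-s^2}$. On this disk,
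\[ (h-f)^*\le C\ell e^{-9s^2/4}\le\tfrac12e^{-s^2}. \]
So every $z$ as in (iii) is within $6s$ of a point where $h^*\ge\frac12e^{-s^2}$. Apply Proposition \ref{basic}(ii) at that point, with $R=7s$. \qed

\subsubsection{Proof of Proposition \ref{joints}}
We speak of the black case when $g\in\K^\bullet$, and the white case when $g\in\K^\circ$. We shall find $p$, and a set of $q$ of measure at least $e^{-n}$, such that $(h,p,q)$ is admissible and $h(1+q/p)$ has a crossing of that colour. This suffices.

\textbf{Step 1: the zeroes to be moved.} By Proposition \ref{stable}(ii), $h$ and $f$ give the same colours outside $D_{n+2\ell}$. Let $\gamma$ be the path of the relevant colour provided by $\Piv_r(0,n)$. It meets $D_n$, because it meets the other path.

Consider the rays from $0$ through the first and the last point of $\gamma$ in $D_{n+2\ell}$. Let $\Gamma_1,\Gamma_2$ be their portions between the radii $\rho_1$ and $n+2\ell$. Let $x_i$ and $y_i$ be the points of the $i$-th ray at radii $\rho_1$ and $\rho_2$.

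For $i=1,2$ we choose a list of zeroes of $h$, and a list of equally many targets, all within $C\ell$ of $x_i$. No zero is chosen twice.
\begin{itemize}
\item \textsl{Black case.} The targets are $O(\ell)$ points of $\Gamma_i$, including its endpoints, with spacing at most $r_-/4$. The zeroes come from the ring at radius $\rho_1$. No two chosen zeroes are neighbours on that ring.
\item \textsl{White case.} We take all zeroes within $r_++\eta$ of $\Gamma_1\cup\Gamma_2$, and assign each to a nearest $\Gamma_i$. By Proposition \ref{circles}(iii) there are $O(\ell s)$ of them. The targets in the $i$-th list all equal the point of the $i$-th ray at radius $\rho_1-r_+-2$.
\end{itemize}
Let $P_i$ and $\tilde P_i$ be the monic polynomials whose roots are these zeroes and these targets.

\textbf{Step 2: restoring the power sums.} Choose four zeroes of the ring at radius $\rho_2$ within $O(1)$ of each $y_i$, eight distinct ones in all. Let $Q_i$ be the monic quartic with these roots. Let $\tilde Q_i$ be the quotient in the division of $P_iQ_i$ by $\tilde P_i$. Since the remainder has degree less than $\deg P_i$,
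\[ R_i:=\frac{\tilde P_i\tilde Q_i}{P_iQ_i}=1+O(|z|^{-5})\quad\text{at infinity}. \]
For $|z-y_i|=L/2$ we have
\[ \tilde Q_i(z)-Q_i(z)=\frac1{2\pi\sqrt{-1}}\oint_{|\zeta-y_i|=3L}Q_i(\zeta)\Big(\frac{P_i(\zeta)}{\tilde P_i(\zeta)}-1\Big)\frac{d\zeta}{\zeta-z}. \]
The bracket is $O(\ell^2s/L)=o(1)$. By Rouch\'e's theorem, the roots of $\tilde Q_i$ lie in $D(y_i,L/2)$.

Put $p=P_1Q_1P_2Q_2$ and $q_0=\tilde P_1\tilde Q_1\tilde P_2\tilde Q_2-p$. The degree $m$ of $p$ satisfies $8\le m\le C(\log n)^{0.8}$. Also $\deg q_0\le m-5$, and the coefficient norm of $q_0$ is at most $1/(2\beta)$.

\textbf{Step 3: the crossing.} Let $q$ be any polynomial of degree at most $m-5$ within $2\beta$ of $q_0$ in coefficient norm. Then $q\in\mathcal Q_m$. Apply Rouch\'e's theorem on the union of the disks of radius $n^{-2}$ around the roots of $p+q_0$. It matches the roots of $p+q$ with those of $p+q_0$, within distance $1/n$.

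We claim that for $h(1+q/p)$, the segments $\Gamma_i$, the circle $\partial D_{\rho_1}$ and the set $\gamma\setminus D_{n+2\ell}$ all have the chosen colour.
\begin{itemize}
\item In the black case, every point of the segments and the circle is within $r_-/2$ of a zero. The zeroes we removed lie in $D_{\rho_1+1}$, far from $\gamma\setminus D_{n+2\ell}$.
\item In the white case, we removed all zeroes near the segments, and there were none near the circle. The new zeroes lie in $D_{\rho_1-r_+-1}$.
\end{itemize}

Since $U$ is convex and contains $0$, we may reroute $\gamma$ along the two rays through $0$. The new path $\gamma'$ lies in $U$ and has the chosen colour outside $D_{\rho_1}$.

A crossing of the other colour would have to avoid $\partial D_{\rho_1}$. It cannot lie inside this circle, since $2\rho_1<w$. It cannot lie outside, since it must meet $\gamma'$. By duality, $h(1+q/p)$ has a crossing of the chosen colour.

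\textbf{Step 4: bounds for the multiplier.} Put $u=q/p$ and $\varrho(z)=\min_i|z-x_i|$. The zeroes and poles of $R_i$ lie in $D(x_i,2L)$. So $|R_i-1|\le Cm/L$ on $\partial D(x_i,L^2)$. Apply the maximum principle to $(z-x_i)^5(R_i-1)$ outside this circle. For $\varrho\ge L^2$ we also have $|(q-q_0)/p|\le\beta(Cn)^m\varrho^{-5}$. Together these give
\begin{equation}
\label{far}
|u|\le\tfrac14(L^2/\varrho)^5\quad\text{where }\varrho\ge L^2.
\end{equation}
Hence for complex $|\tau|\le2$, the roots of $p+\tau q$ lie in $\{\varrho<L^2\}\subset D_{2n}$.

By Propositions \ref{circles}(i) and \ref{basic}(ii),
\begin{equation}
\label{count}
h^*\le C(\ell+\varrho),\qquad\#\{\omega:h(\omega)=0,\ \varrho(\omega)\le R\}\le CR^2\quad(R\ge L).
\end{equation}
In particular, (A1) holds.

We can write $1+u$ as a product of $m$ factors $1+(a-b)/(z-a)$, where the $a$'s are distinct zeroes of $h$ and $|a-b|\le CL$. By Proposition \ref{basic}(iii), each factor multiplies $\sup h^*/(\ell+\varrho)$ by at most $CL$. Moreover $(CL)^m=n^{o(1)}$. Since $1+\tau u$ is a convex combination of $1$ and $1+u$,
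\[ (h(1+\tau u))^*\le n^{o(1)}(\ell+\varrho)\qquad(0\le\tau\le1). \]
Use this on $\{\varrho<L^2\}$, and use (\ref{far}) and (\ref{count}) elsewhere. We obtain, for $0\le\tau\le1$,
\begin{equation}
\label{energy}
\int\big(|1+\tau u|^2-1\big)(h^*)^2\le n^{o(1)},\qquad\prod_{h(\omega)=0,\ \varrho(\omega)\ge L^2}|1+\tau u(\omega)|^2\ge e^{-CL^4}.
\end{equation}

\textbf{Step 5: avoiding collisions.} Let $Z(q)$ be the set of $\tau\in\C$ for which $p+\tau q$ has a multiple root, or vanishes at a zero $\omega$ of $h/p$ with $\varrho(\omega)<L^2$. Since $h$ has simple zeroes, $0\notin Z(q)$. The discriminant has degree at most $2m$ in $\tau$, so $Z(q)$ has at most $CL^4$ elements.

Call $q$ \textsl{regular} if $Z(q)$ avoids the sector $|\arg\tau|<\beta^3$. We have $Z(e^{i\theta}q)=e^{-i\theta}Z(q)$. So if $q$ is within $\beta$ of $q_0$, then $e^{i\theta}q$ is regular for at least half of the $\theta\in[-\beta^2,\beta^2]$. All these rotations are within $2\beta$ of $q_0$. Rotations preserve volume, so by Fubini's theorem the regular $q$ within $2\beta$ of $q_0$ have measure at least $\frac12\beta^{4m}\ge e^{-n}$ in $\mathcal Q_m$.

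Fix such a $q$. For each of the $O(L^4)$ zeroes $\omega$ just considered, $|1+\tau u(\omega)|\ge\sin\beta^3$ for all $\tau\ge0$. Together with (\ref{energy}), this gives $J(h,p,\tau q)\ge\exp(-n^{o(1)})$, and hence (A3).

Finally, let $0<\tau\le1$. On the disk $D(\tau,\beta^3\tau/2)$, the roots of $p+\tau'q$ are holomorphic functions of $\tau'$. At a root, $|p|=|\tau'q|\le2\tau m(2n)^m/\beta$. So each root stays within $\tau^{1/m}/\beta$ of the roots of $p$. By connectedness, it ranges over a set of diameter at most $2m\tau^{1/m}/\beta$. Cauchy's estimate bounds its speed at $\tau$ by $4m\beta^{-4}\tau^{1/m-1}$, which proves (A2). \qed

\section{Proof of Theorem \ref{threshold}}
\label{thresholdproof}
We prove the statement for the occupied set, in the wider range $a,b\in[N/50,2N]$. The vacant statement is its contrapositive by duality, after exchanging $u$ with $u'$ and increasing $A$.

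\textbf{Step 1: a semigroup inequality.} The unit vectors $k_x(z)=e^{z\bar x-|x|^2/2}$ satisfy $\frac1\pi\int|\langle h,k_x\rangle|^2dx=\|h\|^2$. Let $P_t=e^{-t\N}$ be the Ornstein--Uhlenbeck semigroup of $f$; see \cite{J}. Let $P^x_t=e^{-t\N_x}$ be the one which acts only on the component of $f$ along $\C k_x$.

The quadratic form of $\N_x$ is the mean square of the projection of the gradient on $\C k_x$. Hence $\frac1\pi\int\N_x\,dx=\N$ as forms. On the $k$-th Wiener chaos, $\N=k$ and $0\le\N_x\le k$. By concavity, $1-e^{-t\N_x}\ge(1-e^{-tk})\N_x/k$ there. Thus for $0<t\le\infty$ and $Y\in L^2$,
\begin{equation}
\label{tensor}
\langle Y,(1-P_t)Y\rangle\le\frac1\pi\int\langle Y,(1-P_t^x)Y\rangle\,dx.
\end{equation}

\textbf{Step 2: the effect of a small noise.} Let $U=U(a,b)$, and let $X_r$ be the indicator of a black crossing. Put
\[ \chi_r(t)=\int\langle X_r,(1-P^x_t)X_r\rangle\,dx. \]
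We claim that there is a constant $t_0>0$ such that for $t\le t_0$,
\begin{equation}
\label{noise}
\int_I\chi_r(t)\,dr\le Ct^{c_0/2}\big(\P(T\in I)+1/N\big).
\end{equation}

The integrand at $x=0$ is half the probability that $f$ and $f+\zeta$ have crossings of different colours. Here $\zeta$ is the increment of $\xi_0$ in time $t$, a complex Gaussian of variance at most $2t$. Apply Section \ref{estimates} with $n=0$ and $\ell=\lfloor\sqrt{\log(1/t)}\rfloor$. Put $E_d=B_d\cup\{|\zeta|>d\sqrt t\}$, so that $\P(E_d)\le2e^{-c_0d^2}$.

If no $E_d$ occurs, then no colour changes, by Proposition \ref{stable}(ii). If $E_d$ is the last to occur, then $|\zeta|\le2d$ and no colour changes outside $D_{9d}$. A change of crossing then implies $\Piv_r(0,9d)$. By Proposition \ref{decouple} and translation,
\[ \langle X_r,(1-P^x_t)X_r\rangle\le2\sum_de^{-c_0d^2}\piv_r(x,9d). \]
Theorem \ref{pivotal} and (\ref{mass}) now give (\ref{noise}), since $w\ge N/25$ and $\diam U\le CN^2$.

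\textbf{Step 3: averaging over translations.} Let $Y_r$ be the average of the translates of $X_r$ by $y\in D_{\sqrt N}$, the tiling being translated along with $U$. Put $\Pi_x=1-P^x_\infty$. Since $X_r$ is an indicator and $\N_x$ has integer spectrum,
\[ \|\Pi_xX_r\|_1=2\langle X_r,\Pi_xX_r\rangle\le C\langle X_r,(1-P^x_{t_0})X_r\rangle. \]
By the triangle inequality,
\[ \int\|\Pi_xY_r\|_1\,dx\le C\chi_r(t_0),\qquad\sup_x\|\Pi_xY_r\|_1\le C\chi_r(t_0)/N. \]

Take $t=(\log N)^{-1/2}$, and write
\[ \Var\,Y_r=\langle Y_r,(1-P_{2t})Y_r\rangle+\Var\,P_tY_r. \]
By (\ref{tensor}) and convexity, the first term is at most $\chi_r(2t)$. For the second term, use (\ref{tensor}) with $t=\infty$. Then use Nelson's inequality $\|P_t\cdot\|_2\le\|\cdot\|_{1+e^{-2t}}$ and the bound $|\Pi_xY_r|\le1$. Since $\Pi_x$ commutes with $P_t$, we get
\[ \Var\,P_tY_r\le\int\|P_t\Pi_xY_r\|_2^2\,dx\le\int\|\Pi_xY_r\|_1^{1+t/2}\,dx. \]

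If $\chi_r(t_0)\le\sqrt N$, the last integral is at most $C\chi_r(t_0)N^{-t/4}$. Otherwise $\Var\,Y_r\le1\le\chi_r(t_0)/\sqrt N$. In both cases
\[ \Var\,Y_r\le\chi_r(2t)+C\chi_r(t_0)N^{-t/4}. \]
By (\ref{noise}),
\begin{equation}
\label{variance}
\int_I\Var\,Y_r\,dr\le C(\log N)^{-c_0/4}\big(\P(T\in I)+1/N\big).
\end{equation}

\textbf{Step 4: iteration.} Let $p$ be the probability that $\O_r$ crosses $U(a,b)$. Let $p^+$ be the probability that $\O_{r+3\eta}$ crosses $U(a-\sqrt N,b+\sqrt N)$. Take $I=(r+\eta,r+2\eta]$. By (\ref{sandwich}), for every $r'\in I$,
\[ \E Y_{r'}\ge p,\qquad\P(Y_{r'}>0)\le p^+,\qquad\P(T\in I)\le p^+-p. \]
The second moment inequality gives $(1-p^+)/p^+\le\Var\,Y_{r'}/(\E Y_{r'})^2$. Choosing $r'$ by (\ref{variance}), we obtain
\[ \frac{1-p^+}{p^+}\le\lambda\,\frac{p^+-p+1/N}{p^2},\qquad\lambda=C(\log N)^{-c_0/4}. \]
If $1/N\le p\le\frac12$, this yields $p^+\ge\min(\frac12,p/\sqrt{2\lambda})$. If $p\ge\frac12$, it yields $1-p^+\le4\lambda(1-p+1/N)$.

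So for large $N$, some number $k$ of iterations takes the probability from $\log^{-A}N$ to at least $1-\log^{-A}N$. Since $c_0$ is absolute, $k$ depends only on $A$. We may therefore fix $\eta\le\eps/(3k)$ at the outset. The radius increases by at most $\eps$ in total, and $a,b$ change by $k\sqrt N\le N^{2/3}$. This completes the proof of Theorem \ref{threshold}, and with it the proof of Theorem \ref{main}. \qed

\end{document}
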